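# A short proof of the Fouvry–Shparlinski–Xi bounds for quadrilinear and trilinear character sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fouvry, Shparlinski and Xi bounded the sum $\sum\alpha_{\ell,m}\beta_{k,n}\chi(ak\ell+bmn)$ with arbitrary weights, saving a power of $p$ when all four variables have size $p^{1/8+\eta}$. We give a short proof of their theorem, in its full range and in a slightly stronger form. Their sixteen-variable count and eight-variable GCD sum are replaced by a weighted Hölder inequality and a count of the factorisations of one $2\times2$ integer matrix. Their two trilinear theorems follow from the same tools. The only non-elementary input is Weil's bound.

## 1. Introduction

Let $p$ be a large prime, $\chi$ a non-trivial multiplicative character modulo $p$, and $a,b$ integers with $p\nmid ab$. For $1\le K,L,M,N<p$ put

$$\mathfrak Q=\sum_{k\le K}\sum_{\ell\le L}\sum_{m\le M}\sum_{n\le N}\alpha_{\ell,m}\beta_{k,n}\,\chi(ak\ell+bmn).$$

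Fix a positive integer $r$. We write $X\lesssim Y$ if $X\ll_{r,\varepsilon}p^\varepsilon Y$ for every $\varepsilon>0$. Set

$$P=KLMN,\qquad \mathscr L=|a|KL+|b|MN,\qquad \rho=\frac{\mathscr L}{\sqrt P},\qquad \Theta=\frac{p^{1/2+1/r}}{P}+\frac{\rho^2}{p^{1/2}}.$$

### Previous results

For $r\ge2$ and $K,N>4p^{1/r}$, the main theorem of Fouvry, Shparlinski and Xi [FSX, Theorem 2.7] states that

$$|\mathfrak Q|\lesssim\|\alpha\|_\infty\|\beta\|_2\,LM\sqrt{KN}\;\Delta, \tag{1.1}$$

where, in the present notation,

$$\Delta=\Big(\Big(1+\frac MK\Big)\rho\,\Theta\Big)^{\frac1{2r}}+\frac1{\sqrt{LM}}+\frac{p^{1/(2r)}}{\sqrt{KN}}+\frac{p^{1/(2r)}}{\sqrt{MN}}+\frac1{\sqrt p}. \tag{1.2}$$

For $a=b=1$ and four equal ranges, this is non-trivial from $p^{1/8+\eta}$ on. Fouvry and Shparlinski [FS] had reached that threshold earlier for other types of weights. We know of no other proof of (1.2). The sequel [FSX2] applies the same second-moment method to sums of $\chi(f(k)+mn)$.

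### What is new

**Theorem 1.** *Let $r\ge2$ and $K,N>4p^{1/r}$. Then (1.1) holds with*

$$\Delta=(\mu\,\Theta)^{\frac1{2r}}+\frac1{\sqrt{LM}},\qquad \mu=\min\Big\{\rho,\ \sqrt{\tfrac KN+\tfrac NK}\Big\}.$$

Since $\mu\le\rho$, this contains (1.2).

We keep the starting point of [FSX]: Cauchy–Schwarz, followed by a two-dimensional form of the shift of Burgess [B] and Friedlander–Iwaniec [FI]. The proof then differs in three ways.

1. We shift while the summands are still non-negative. No smoothing or Fourier inversion is needed.
2. We put the greatest common divisors into Hölder's inequality as weights, so only the mean of one gcd at a time is needed. This removes the GCD sum [FSX, Lemma 3.3], the extraction of $\gcd(ak,bn)$, and the three dyadic parameters.
3. The sixteen-variable count [FSX, Lemma 6.1] is replaced by a count of the factorisations of a $2\times2$ matrix.

The resulting argument, in Section 3, takes the place of the whole original proof. It proves the theorem whenever $K/N+N/K\ll\rho^2$. In particular it gives the threshold $p^{1/8}$ and the application to Farey fractions.

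Sections 4 and 5 treat the remaining, lopsided boxes. They include a range that the original count does not appear to cover; see the remark ending Section 3. Section 6 proves the trilinear theorems. No lemma of [FSX] is assumed.

## 2. Tools

All variables are integers, and $t\le T$ means $1\le t\le T$. The symbols $\mathbb E$ and $\Pr$ refer to uniform averages over the stated ranges. For a non-zero $z\in\mathbb Z^2$, let $g(z)$ be the gcd of its coordinates.

Replace $a,b$ by their absolutely least residues and divide both by their gcd. This leaves $|\mathfrak Q|$ unchanged and does not increase $\mathscr L$. So we assume $\gcd(a,b)=1$ and $|a|,|b|<p$.

Every non-zero integer $q$ below then has size $p^{O(1)}$, so its number of divisors is $\tau(q)\lesssim1$. Hence

$$\mathbb E_{t\le T}\ \gcd(q,t)\,\frac Tt\ \ll\ \sum_{d\mid q}\sum_{t'\le T}\frac1{t'}\ \lesssim\ 1\qquad(q\ne0). \tag{2.1}$$

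We use Hölder's inequality in the following form. If $q\ge2$, $\phi\ge0$ and $w>0$, then

$$\mathbb E\,w^{1/(q-1)}\lesssim1\quad\Longrightarrow\quad(\mathbb E\,\phi)^q\lesssim\mathbb E\,(\phi^q/w). \tag{2.2}$$

**Weil's bound** [IK, Theorem 11.23]. *Let each $\chi_i$ be $\chi$ or $\bar\chi$. If some residue modulo $p$ occurs exactly once among $v_1,\dots,v_h$, then*

$$\sum_{\lambda\in\mathbb F_p}\prod_{i\le h}\chi_i(\lambda+v_i)\ll_h p^{1/2}.$$

A function on the projective line $\mathbb P^1=\mathbb P^1(\mathbb F_p)$ is also viewed as a function on $\mathbb Z^2$, equal to $0$ on $p\mathbb Z^2$. We identify $\lambda\in\mathbb F_p$ with the class of $(\lambda,1)$.

The next two lemmas are standard geometry of numbers. For Lemma 2(a), compare [HB].

**Lemma 2.** *Let $\mathcal R$ be a rectangle centred at $0$, with area $\mathcal A$ and sides at most $p^{O(1)}$.*

*(a) A set of integer vectors in $\mathcal R$ whose pairwise determinants are non-zero multiples of $q$ has $O(1+\mathcal A/q)$ elements.*

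*(b) For every $\phi\ge0$ on $\mathbb P^1$,*

$$\sum_{0\ne z\in\mathcal R\cap\mathbb Z^2}\frac{\phi(z)}{g(z)}\lesssim\Big(1+\frac{\mathcal A}p\Big)\sum_{\lambda\in\mathbb P^1}\phi(\lambda).$$

*Proof.* (a) Change signs so that all arguments lie in $[0,\pi)$, and order the vectors by argument. Consecutive vectors form, with $0$, triangles in $\mathcal R$. These have disjoint interiors and area at least $q/2$ each.

(b) Write $z=dz^*$ with $z^*\in\mathcal R$ primitive. The sum of $1/d$ is $O(\log p)$. By (a) with $q=p$, each class of $\mathbb P^1$ contains $O(1+\mathcal A/p)$ pairs $\pm z^*$. ∎

**Lemma 3.** *(a) A subgroup of index $q$ in $\mathbb Z^2$ contains a proportion $O(1/q+1/X+1/Y)$ of the integer points of $[-X,X]\times[-Y,Y]$, for $X,Y\ge1$.*

*(b) A given $z\neq0$ lies in at most $g(z)\,\tau(g(z))$ subgroups of index $q$.*

*Proof.* By Hermite normal form, such a subgroup has a basis $(q_1,0),(c,q_2)$ with $q_1q_2=q$ and $0\le c<q_1$. So it has $O((1+X/q_1)(1+Y/q_2))$ points in the box, which gives (a).

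For (b), change the basis of $\mathbb Z^2$ so that $z=(g(z),0)$. Then $q_1\mid g(z)$, and there are $q_1$ choices of $c$. ∎

## 3. The main argument

### Reduction to lines

Assume $\|\alpha\|_\infty\le1$. Let $x=(a\ell,bm)$ with $\ell\le L$ and $m\le M$. For $y=(k,n)\in\mathbb Z^2$ put

$$F(y)=\mathbb E_x\,\alpha_{\ell,m}\,\chi(x\cdot y),\qquad S=S(K,N)=\frac1{KN}\sum_{0<|k|\le K}\ \sum_{0<|n|\le N}|F(k,n)|^2 .$$

By Cauchy–Schwarz, $|\mathfrak Q|\le\|\beta\|_2\,LM\sqrt{KNS}$. So Theorem 1 follows from

$$S\lesssim\frac1{LM}+(\mu\Theta)^{1/r}. \tag{3.1}$$

Since $S$ does not depend on the signs of $a$ and $b$, we assume $a,b>0$.

For a positive integer $V<p$, and for $z=(A,B)$ and $z'=(A',B')$, define

$$G(z,z')=\big|\mathbb E_{v\le V}\,\chi(A+vB)\,\bar\chi(A'+vB')\big|.$$

This is a function on $\mathbb P^1\times\mathbb P^1$. Following Davenport and Erdős [DE], we expand its $2r$-th power:

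$$\sum_{z,z'\in\mathbb P^1}G(z,z')^{2r}
=\mathbb E_{v_1,\dots,v_{2r}\le V}\Big|\sum_{(A,B)\in\mathbb P^1}\prod_{i\le r}\chi(A+v_iB)\bar\chi(A+v_{r+i}B)\Big|^2
\ll p+\frac{p^2}{V^{r}}. \tag{3.2}$$

Indeed, Weil's bound applies to all but $O(V^r)$ of the tuples $(v_i)$, and the point at infinity adds $1$ to the inner sum.

For any $y,u\in\mathbb Z^2$, opening the square gives

$$\mathbb E_{v\le V}|F(y+vu)|^2\lesssim\frac1{LM}+\mathbb E_{x_1,x_2}\,\mathbf 1_{\det(x_1,x_2)\ne0}\,G(z_1,z_2),\qquad z_i=(x_i\cdot y,\ x_i\cdot u). \tag{3.3}$$

Here we used $\Pr(\ell_1m_2=\ell_2m_1)\lesssim1/(LM)$, which follows from the divisor bound.

**Proposition 4.** *If $r\ge2$ and $4p^{1/r}<K\le N$, then*

$$S\lesssim\frac1{LM}+\big(\sqrt{N/K}\;\Theta\big)^{1/r}.$$

*Proof.* Take $V=\lceil p^{1/r}\rceil\le K$. Let $y=(k,n)$ and $u=(u_1,u_2)$ range over

$$|k|\le11K,\qquad|n|\le11N,\qquad\frac KV\le u_1\le\frac{10K}V,\qquad\frac NV\le u_2\le\frac{10N}V.$$

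There are $\asymp P^2/V^2$ tuples $(x_1,x_2,y,u)$. The vectors $z_i$ have positive second coordinate and lie in a centred rectangle of area $O(\mathscr L^2/V)$. Write $g_i=g(z_i)$ and $D=|\det(y,u)|$.

**Step 1: the shift.** We have $|F(2y)|=|F(y)|$. So, at the cost of a factor $O(\log p)$, we may restrict the sum defining $S$ to points $y_0=(k_0,n_0)$ with $|k_0|>K/2$ or $|n_0|>N/2$.

For each such point, at least $3/8$ of the vectors $u$ satisfy $|\det(y_0,u)|\ge KN/V$. For example, if $|k_0|>K/2$ and $u_1$ is fixed, then at most $5N/V$ of the at least $8N/V$ values of $u_2$ fail.

For every $v\le V$, the point $y=y_0-vu$ is in the range above, and $\det(y,u)=\det(y_0,u)$. By positivity,

$$S\lesssim\mathbb E_{y,u}\,\mathbf 1_{D\ge KN/V}\ \mathbb E_{v\le V}|F(y+vu)|^2. \tag{3.4}$$

**Step 2: one gcd.** We claim that

$$\mathbb E\min(g_i,V)\lesssim1. \tag{3.5}$$

Fix $x=x_i$ and $u$. The subgroup $\{y:d\mid x\cdot y\}$ has index at least $d/g(x)$. By Lemma 3(a),

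$$\mathbb E_y\min(g_i,V)\ll\sum_{d\mid x\cdot u}\min(d,V)\Big(\frac{g(x)}d+\frac1V\Big)\lesssim g(x).$$

Also $g(x)\le\gcd(b,\ell)\gcd(a\ell,m)$, which has mean $\lesssim1$ by (2.1). This proves (3.5).

Call a tuple *good* if $\det(x_1,x_2)\ne0$, $D\ge KN/V$ and $g_1,g_2\le V$. By (3.5), $\Pr(g_i>V)\lesssim1/V$. So (3.3) and (3.4) give

$$S\lesssim\frac1{LM}+\frac1V+E,\qquad E=\mathbb E\,\mathbf 1_{\rm good}\,G(z_1,z_2).$$

**Step 3: factorising a matrix.** We claim that a given pair $(z_1,z_2)$ comes from $\lesssim g_1N/K$ good tuples.

Let $X$ have rows $x_1,x_2$, let $Y$ have columns $y,u$, and let $Z$ have rows $z_1,z_2$. Then $Z=XY$ and $\det Z\ne0$. Since $X=ZY^{-1}$, it suffices to count the matrices $Y$.

- The rows $(k,u_1)$ and $(n,u_2)$ of $Y$ are a basis of a subgroup $\Gamma\subseteq\mathbb Z^2$. It contains $z_1$, and its index $D$ divides $\det Z$. By Lemma 3(b), there are $\lesssim g_1$ choices of $\Gamma$.
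- Given $\Gamma$, the row $(k,u_1)$ is primitive in $\Gamma$ and has $u_1>0$. So the determinant of two distinct candidates is a non-zero multiple of $D$. All candidates lie in a centred rectangle of area $O(K^2/V)=O(D)$. By Lemma 2(a), there are $O(1)$ of them.
- The row $(n,u_2)$ is now determined up to sign and the addition of multiples of $(k,u_1)$. Since $u_1\ge K/V$ and $0<u_2\le10N/V$, it has $O(N/K)$ possible values.

This proves the claim.

**Step 4: Hölder.** Put $w=g_1^2g_2$ on good tuples and $w=1$ on the others. Since $2r-1\ge3$, good tuples satisfy $w^{1/(2r-1)}\le\max(g_1,g_2)\le V$. Thus $\mathbb E\,w^{1/(2r-1)}\lesssim1$ by (3.5).

Apply (2.2) and Step 3, then Lemma 2(b) in each variable, then (3.2):

$$E^{2r}\lesssim\frac{V^2}{P^2}\,\frac NK\sum_{z_1,z_2}\frac{G(z_1,z_2)^{2r}}{g(z_1)\,g(z_2)}
\lesssim\frac{V^2}{P^2}\,\frac NK\Big(1+\frac{\mathscr L^2}{pV}\Big)^2p\ \ll\ \frac NK\,\Theta^2.$$

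Finally $1/V\le\Theta^{1/r}$, because $\Theta\ge p^{-1/2}$. ∎

**Remark (why lopsided boxes need another argument).** The factor $N/K$ in Step 3 cannot be removed in general. Take $a=b=1$, $K=M$ and $L=N$, with $N/K\geq p^\eta$ and $KN\le p^{1/2}$. The substitution

$$\ell_i\mapsto\ell_i-jm_i,\qquad n\mapsto n+jk,\qquad u_2\mapsto u_2+ju_1$$

fixes $Z$. For a positive proportion of tuples, it stays in range for $\gg N/K$ values of $j$.

For these parameters, [FSX, Lemma 6.1] asserts an average multiplicity of $p^{o(1)}$, so its count appears to overlook these solutions. The next section shows that (1.2) is nevertheless true there.

## 4. Lopsided boxes

We use a second Cauchy–Schwarz inequality, in the spirit of concatenation arguments for Gowers norms (compare [PP]). It reduces $G$ to the one-variable function

$$U(\lambda)=\mathbb E_{v,v'\le V}\big|\mathbb E_{h\le V}\,\chi(\lambda+h+v)\,\bar\chi(\lambda+h+v')\big|^2\qquad(\lambda\in\mathbb F_p).$$

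**Lemma 5.** *For integers $s\ge2$ and $V\le p/2$,*

$$\sum_{\lambda:\ U(\lambda)>4/V}U(\lambda)^s\ll_s p^{1/2}+pV^{-s-1}.$$

*Proof.* Opening the square writes $U$ as an average of products of four character values. Their shifts are

$$(e_1,e_2,e_3,e_4)=(h+v,\ h+v',\ h'+v,\ h'+v').$$

Let $U_0$ be the contribution of the terms with $v\ne v'$ and $h\ne h'$. It is real, and $|U-U_0|\le2/V$. So the sum in the lemma is at most $4\sum_\lambda U_0^2U^{s-2}$.

Expand this product. Each term has a list of $4s$ shifts and weight $V^{-4s}$, and each list comes from at most $V^s$ terms. By Weil's bound, lists in which some value occurs exactly once contribute $O(p^{1/2})$.

Any other list has at most $2s$ distinct values. Its first quadruple satisfies $e_1+e_4=e_2+e_3$ with $e_1\notin\{e_2,e_3\}$. So, once the pattern of coincidences is fixed, one value is determined by the others. There are therefore $O(V^{2s-1})$ such lists, and they contribute $O(pV^{-4s}V^sV^{2s-1})$. ∎

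The next lemma is a one-variable version of Steps 2–4.

**Lemma 6.** *Let $1\le C,M,N,T\le p^{O(1)}$, with $M,T<p$ and $T\le N$. Put $J=\min(N/a,\ C/(bM))$. Average over $0<|c|\le C$, $m\le M$, $|n|\le N$ and $t\le T$. Then, for fixed $q\ge2$ and any $\phi\ge0$ on $\mathbb F_p$,*

$$\Big(\mathbb E\,\phi\Big(\frac{ac+bmn}{mt}\Big)\Big)^q\lesssim\frac{1+J}{CMNT}\Big(1+\frac{(aC+bMN)MT}p\Big)\sum_{\lambda\in\mathbb F_p}\phi(\lambda)^q.$$

*Proof.* Put $A=ac+bmn$ and $w=\gcd(A,mt)\,M/m$. Then

$$1\le w\le\gcd(ac,m)\,\frac Mm\,\gcd(A,t).$$

For fixed $c$ and $m$, at most one $n$ gives $A=0$, and in that case $\gcd(A,t)\le N$. So (2.1) gives $\mathbb E_{n,t}\gcd(A,t)\lesssim1$. Applying (2.1) again in $m$, we get

$$\mathbb E\,w\lesssim1. \tag{4.1}$$

Let $e=\gcd(a,m)$ and $z=(A,mt)/e$, so that $w=g(z)\,eM/m$. Given $z$, the divisor bound leaves $\lesssim1$ choices of $(e,m,t)$, and these fix $A$. The equation $ac+bmn=A$ then has

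$$\ll1+e\min\Big(\frac Na,\frac C{bm}\Big)\le\frac{eM}m(1+J)$$

solutions $(c,n)$. Hence

$$\mathbb E\,\frac{\phi^q}{w}\lesssim\frac{1+J}{CMNT}\sum_z\frac{\phi(z)^q}{g(z)}.$$

The vectors $z$ lie in a centred rectangle of area $4(aC+bMN)MT$. Now apply (2.2) and Lemma 2(b), with $\phi(\infty)=0$. ∎

**Proposition 7.** *Suppose $N\ge aK$ and $L\ge bM$. Fix an integer $s\ge2$, and let $V$ be an integer with $p^{1/(2s+2)}\le V\le\min(K,p/2)$. Then*

$$S\lesssim\frac1{LM}+V^{-1/2}+\Big(\frac{p^{1/2}V}P+p^{-1/2}\Big)^{\frac1{2s}}.$$

*Proof.* Put $J=\min(N/a,\ KL/(bM))$. The hypotheses give $J\ge K\ge V$. Take

$$y=(k,\ n+aj),\quad u=(0,\ at),\qquad 0<|k|\le K,\quad|n|\le3N,\quad j\le J,\quad t\le J/V.$$

Since $a(j+tv)\le2N$, positivity and (3.3) give

$$S\lesssim\frac1{LM}+E,\qquad E=\mathbb E\,\mathbf 1_{\ell_1m_2\ne\ell_2m_1}\,G(\lambda_1,\lambda_2),$$

where

$$\lambda_i=\frac{ac_i+bm_in}{abm_it}\in\mathbb F_p,\qquad c_i=k\ell_i+bm_ij,\qquad|c_i|\le2KL.$$

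We first make $c_1,c_2$ into free variables. Let $w=\gcd(k,bm_1)K/|k|$, so that $\mathbb E\,w\lesssim1$ by (2.1). Fix $m_1,m_2,c_1,c_2$.

- The integer $k$ divides $m_2c_1-m_1c_2=k(\ell_1m_2-\ell_2m_1)\ne0$, so it has $\lesssim1$ values.
- Given $k$, the congruence $bm_1j\equiv c_1\pmod k$ leaves at most $1+wJ/K\le2wJ/K$ values of $j$.
- These determine $\ell_1$ and $\ell_2$.

There are $\asymp KJL^2$ tuples $(k,j,\ell_1,\ell_2)$ in all. So (2.2) with $q=2$ gives

$$E^2\lesssim\mathbb E_{n,t,m_1,m_2}\ \mathbb E_{|c_1|,|c_2|\le2KL}\ G(\lambda_1,\lambda_2)^2.$$

For $h_i\le V$, adding $bm_ith_i\le KL$ to $c_i$ adds $h_i$ to $\lambda_i$. By positivity, we may enlarge the ranges to $|c_i|\le3KL$, replace $\lambda_i$ by $\lambda_i+h_i$, and average over $h_1,h_2$.

On opening $G^2$, the variables with indices $1$ and $2$ separate. Writing $\lambda=(ac+bmn)/(abmt)$, we obtain

$$E^2\lesssim\mathbb E_{n,t}\,\mathbb E_{v,v'}\big|\mathbb E_{m,c}\,\mathbb E_h\,\chi(\lambda+h+v)\bar\chi(\lambda+h+v')\big|^2\le\mathbb E_{n,t,m,c}\,U(\lambda).$$

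The terms with $c=0$ or $U(\lambda)\le4/V$ contribute $O(1/V)$. To the rest, apply Lemma 6 with $q=s$ and parameters $(3KL,\,M,\,3N,\,J/V)$, followed by Lemma 5. Dividing by $ab$ only permutes $\mathbb F_p$, so

$$E^2\lesssim\frac1V+\Big(\frac VP\Big(1+\frac{\mathscr LMJ}{pV}\Big)p^{1/2}\Big)^{1/s}.$$

The definition of $J$ gives $\mathscr LMJ\le2P$, and the result follows. ∎

## 5. Proof of Theorem 1

The bound (3.1) is symmetric under $(a,k,\ell)\leftrightarrow(b,n,m)$, so assume $K\le N$. If $N/K\le\rho^2$, then $\sqrt{N/K}\le\mu$, and Proposition 4 proves (3.1).

Suppose $N/K>\rho^2$. Since $\rho^2\ge ab$ and $\rho^2\ge b^2MN/(KL)$, we have $N\ge aK$ and $L\ge bM$. We shall prove

$$S\lesssim\frac1{LM}+p^{-\frac1{2r}}+\Big(\frac{p^{1/2+1/r}}P\Big)^{1/r}. \tag{5.1}$$

This implies (3.1), because $\mu,\rho\ge1$.

**The case $r\ge4$.** Apply Proposition 7 with $s=\lfloor r/2\rfloor$ and $V=\lceil p^{1/r}\rceil$. Since $S\ll1$ and $2s\le r$, the exponent $1/(2s)$ may be replaced by $1/r$. This gives (5.1).

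**The cases $r=2,3$.** Here we also use Vinogradov's orthogonality argument. Let $S^*$ be defined like $S$, but with the sum restricted to $\gcd(k,n)=1$. Then

$$S=\sum_{d\le p^{1/(2r)}}d^{-2}\,S^*(K/d,N/d)+O(p^{-1/(2r)}).$$

Write $K'=K/d$, $N'=N/d$ and $P'=P/d^2$, and note that $K'>4p^{1/(2r)}$. Since $d^{-2+2/r}\le1/d$, it suffices to prove (5.1) with $S^*(K',N')$ and $P'$ in place of $S$ and $P$.

The identity $\sum_{\lambda\in\mathbb F_p}\chi(\lambda+\xi)\bar\chi(\lambda+\xi')=p\,\mathbf 1_{\xi=\xi'}-1$ and the divisor bound give

$$\sum_{\lambda\in\mathbb F_p}|F(\lambda,1)|^2\le p\,\Pr(\ell_1m_2\equiv\ell_2m_1 \bmod p)\lesssim1+\frac p{LM}.$$

So Lemma 2(b) yields

$$S^*(K',N')\lesssim\Big(\frac1{K'N'}+\frac1p\Big)\Big(1+\frac p{LM}\Big)\ll\frac1{LM}+p^{-\frac1{2r}}+\frac p{P'}.$$

This settles $r=2$, since $S^*\ll1$ and $\min(1,p/P')\le(p/P')^{1/2}$. It also settles $r=3$ when $P'\ge p^{13/12}$, since then $p/P'\le(p^{5/6}/P')^{1/3}$.

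If $r=3$ and $P'<p^{13/12}$, apply Proposition 7 to $(K',N')$ with $s=2$ and $V=\lceil p^{1/6}\rceil$:

$$S^*(K',N')\lesssim\frac1{LM}+p^{-1/12}+\Big(\frac{p^{2/3}}{P'}\Big)^{1/4}\ll\frac1{LM}+\Big(\frac{p^{5/6}}{P'}\Big)^{1/3}.$$

This completes the proof of Theorem 1. ∎

## 6. The trilinear theorems

Now take $L=1$, so that $\mathscr L=|a|K+|b|MN$ and the sum is

$$\mathfrak T=\sum_{k\le K}\sum_{m\le M}\sum_{n\le N}\alpha_m\beta_{k,n}\,\chi(ak+bmn).$$

Part (i) below is [FSX, Theorem 2.1]. Part (ii) is [FSX, Theorem 2.5] with its factor $(1+K/M^2)^{1/(4r)}$ removed.

**Theorem 8.** *(i) If $\alpha\equiv1$, $r\ge1$ and $M>4p^{1/(2r)}$, then*

$$|\mathfrak T|\lesssim\|\beta\|_\infty KMN\Big[\Big(1+\frac NK\Big)\Big(1+\frac{\mathscr LMN}{p^{1+1/(2r)}}\Big)\frac{p^{1/2+1/(2r)}}{(MN)^2}\Big]^{\frac1{2r}}.$$

*(ii) If $r\ge2$ and $N>4p^{1/r}$, then*

$$|\mathfrak T|\lesssim\|\alpha\|_\infty\|\beta\|_2\,M\sqrt{KN}\,\Big\{\Big[\Big(1+\frac{\mathscr LMN}{p^{1+1/r}}\Big)^2\frac{p^{1+1/r}}{K(MN)^2}\Big]^{\frac1{4r}}+M^{-1/2}\Big\}.$$

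*Proof.* We may assume that $a,b$ are coprime and positive, by extracting a value of $\chi$ and letting $k$ range over $0<|k|\le K$.

(i) Take $V=\lceil p^{1/(2r)}\rceil$. Let $\phi(\lambda)$ be the maximum of $|V^{-1}\sum_{v\in I}\chi(\lambda+v)|$ over intervals $I\subseteq[1,V]$. Expanding the indicator function of $I$ as a Fourier integral gives

$$\phi(\lambda)\le\int_{-1/2}^{1/2}\min(V,|\theta|^{-1})\,\big|\mathbb E_{v\le V}\,\chi(\lambda+v)\exp(2\pi iv\theta)\big|\,d\theta.$$

Minkowski's inequality and Weil's bound, used as in (3.2), then give

$$\sum_\lambda\phi(\lambda)^{2r}\lesssim p^{1/2}+pV^{-r}\ll p^{1/2}.$$

In $\mathfrak T$, replace $m$ by $m+tv$ and average over $t\le M/V$ and $v\le V$. The new variable satisfies $|m|\le M$, and the condition $1\le m+tv\le M$ confines $v$ to an interval. Hence

$$|\mathfrak T|\ll\|\beta\|_\infty KMN\ \mathbb E_{k,m,n,t}\ \phi\Big(\frac{ak+bmn}{bnt}\Big).$$

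Apply Lemma 6 with $q=2r$ and parameters $(K,N,M,M/V)$, so that $m$ and $n$ exchange roles. Here $J\le K/N$, and the stated bound follows.

(ii) Take $V=\lceil p^{1/r}\rceil$. Use (3.3) with $y=(k,n)$ and $u=(0,t)$, where $0<|k|\le K$, $|n|\le2N$ and $t\le N/V$. By positivity,

$$S\lesssim\frac1M+E,\qquad E=\mathbb E\,\mathbf 1_{m_1\ne m_2}\,G(\lambda_1/b,\lambda_2/b),$$

where $\lambda_i$ is the class of $z_i=(ak+bm_in,\ m_it)$.

Given $(z_1,z_2)$, the divisor bound leaves $\lesssim1$ choices of $(t,m_1,m_2)$. Since $m_1\ne m_2$, these determine $n$ and $k$.

By (4.1), $\mathbb E\,g(z_i)\lesssim1$. So (2.2) applies with $q=2r$ and $w=g(z_1)g(z_2)$. Lemma 2(b) and (3.2) now give

$$E^{2r}\lesssim\frac V{K(MN)^2}\Big(1+\frac{\mathscr LMN}{pV}\Big)^2p,$$

which proves (ii). ∎
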